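\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\ms}{\mathsf}
\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lam}{\boldsymbol{\Lambda}}
\newcommand{\vr}{\boldsymbol{\varrho}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Multicomponent Linear Transport without Detailed Balance:\\ Exact Constitutive Laws and Attainable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear flux-force laws are widely applied to active and nonreciprocal mixtures. The mechanical theory of Chiu, Weiner, and Omar obtains such laws by assuming a local response, and finds that the Onsager and Einstein relations generally fail. Here, we prove the local law in the thermodynamic limit for a class of interacting mixtures whose driving preserves volume in configuration space. The proof holds at any density, driving strength, and dimension, and it establishes Green-Kubo formulas for both the mobility and the mutual diffusion tensor. We then determine what remains of the equilibrium relations. Every overdamped isothermal mixture obeys a known fluctuation-response inequality, and we show that every set of transport tensors satisfying it strictly is attained by a stable mixture with finite-range pair interactions. Up to its boundary cases, this inequality is therefore the only universal constraint. For a predator-prey mixture, we find a leading-order contribution that is missing from the existing dilute force Jacobian and that removes the predicted oscillatory modes at strong nonreciprocity.
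\end{abstract}

\maketitle

\section{Introduction}

Near equilibrium, the transport coefficients of a mixture are strongly constrained. The tensor $\mb L$ that relates species fluxes to applied forces is symmetric and positive semidefinite~\cite{Onsager}. An Einstein relation then fixes the mutual diffusion tensor $\mb D$ in terms of $\mb L$ and the static density fluctuations~\cite{DeGroot}. Both statements rely on time-reversal symmetry, which self-propulsion, chiral driving, and nonreciprocal forces break.

Chiu, Weiner, and Omar~\cite{Chiu} proposed a theory of such systems based on the species momentum balances. It gives the flux caused by external forces $\mb f$ and density gradients as
\begin{equation}
\mb J=\mb L\,\mb f-\mb D\,\nabla\boldsymbol\rho,\qquad \mb L=\boldsymbol{\mathcal R}^{-1},\qquad \mb D=\mb L\,\boldsymbol{\mathcal F},
\label{eq:law}
\end{equation}
with a resistance tensor $\boldsymbol{\mathcal R}$ and a force Jacobian $\boldsymbol{\mathcal F}$. They showed that $\mb L$ need not be symmetric. They also argued that $k_BT\mb L$ generally differs from the Green-Kubo tensor, which is the product of $\mb D$ and the static density covariance. We denote this tensor by $\Lam$ (their $\mb L^{\rm GK}$). Their derivation assumes that the resistance kernel becomes local on large scales. Out of equilibrium, it expresses the coefficients through flux derivatives of correlation functions that must be found separately.

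Other nonequilibrium Green-Kubo relations take a hydrodynamic description or a regression hypothesis as input~\cite{Eyink,Chun,Hargus25}. Transport equations for nonreciprocal mixtures have been studied at the mean-field level~\cite{Dinelli,Gess} and derived for lattice gases with weak microscopic activity~\cite{Mason}. Rigorous results exist for irreversible exclusion processes~\cite{LandimYau}. In the continuum, the closest work is that of Gu, Mourrat, and Nitzschner~\cite{Gu}. They prove regression and a Green-Kubo formula, with convergence rates, for one reversible species with bounded coefficients and a Poisson steady state. A general constraint on nonequilibrium coefficients is the fluctuation-response inequality of Dechant and Sasa~\cite{DechantSasa,Dechant19}, which has since been extended to finite frequencies and derived from exact underdamped identities~\cite{FRI}.

These works leave two questions. Can Eq.~\eqref{eq:law} be derived for a strongly driven interacting mixture without a closure or a locality assumption? Which tensors $\mb L$ and $\Lam$ can occur once the equilibrium relations are lost? We answer the first for a class that includes nonreciprocal, chiral, and field-driven mixtures (Theorem~1). This class is large enough to answer the second for overdamped isothermal mixtures in general (Theorem~2). Our tools are Mori's projection~\cite{Mori}, the stream-matrix form of incompressible advection~\cite{Avellaneda}, and the grading of a Markov generator by polynomial degree~\cite{LandimYau,Graded}.

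\section{The Mechanics of Volume-Preserving Mixtures}
\label{sec:mech}

Consider $n_c$ species in a periodic cube of side $\ell$ and volume $V=\ell^d$, with $d\ge1$ and $k_BT=1$. Particle $\alpha$ has species $i_\alpha$, position $\mb x_\alpha$, and an internal angle $\vartheta_\alpha$. We write $\partial$ for the gradient with respect to all positions and angles. The dynamics is specified by a matrix $\ms a$ on configuration space with $(d+1)\times(d+1)$ blocks
\begin{equation}
\ms a_{\alpha\alpha}=\ms A_{i_\alpha}(\vartheta_\alpha),\qquad
\ms a_{\alpha\beta}=\ms K_{i_\alpha i_\beta}(\mb x_\alpha-\mb x_\beta,\vartheta_\alpha,\vartheta_\beta)\quad(\alpha\ne\beta).
\end{equation}
We split $\ms a=\ms m+\ms s$ into its symmetric and antisymmetric parts. The probability density evolves by $\partial_tP=-\partial\cdot\ms j$, with current
\begin{equation}
\ms j=(\ms w+\partial\cdot\ms s)P+\ms m\,(\ms fP-\partial P),
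\label{eq:current}
\end{equation}
where $(\partial\cdot\ms s)^\mu=\sum_\nu\partial_\nu\ms s^{\mu\nu}$. Thus $\ms m$ is the microscopic mobility, which also sets the thermal noise, and $\ms f$ is an external force on the positions. The velocity $\partial\cdot\ms s$ is the internal driving. The constant velocity $\ms w$ depends only on the species, and its positional part is denoted by $\mb w_i$. We impose two conditions:
\begin{itemize}
\item[(C1)] $\ms A_i$ and $\ms K_{ij}$ are real and smooth, $\ms K_{ij}$ has finite range, and the position block of $\ms A_i$ is symmetric.
\item[(C2)] There is a constant $c>0$ such that $\ms m\ge c$ in every configuration of every sufficiently large box.
\end{itemize}
Neither condition limits the density or the driving strength.

The current can be rewritten as
\begin{equation}
\ms j=\ms wP+\ms m\ms fP-\ms a\,\partial P+\partial\cdot(\ms sP).
\label{eq:current2}
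\end{equation}
The last term has no divergence. It also drops out of the species fluxes: by (C1), its $\mb x_\alpha$ component contains only derivatives in variables that are integrated out. For $\ms f=0$, the steady state is therefore uniform. We take the particle numbers to be independent Poisson variables with means $\rho_iV>0$ and denote the steady-state average by $\E$. The static density covariance is then the diagonal matrix $\vr$ that multiplies species $i$ by $\rho_i$. Although its structure is ideal, this state carries the probability current $(\ms w+\partial\cdot\ms s)P$, so it is not passive in the sense of Ref.~\cite{Chiu}.

We now apply a weak force $\mb f_ie^{\ii\mb k\cdot\mb x+zt}$ to species $i$, where $\mb k\in(2\pi/\ell)\mathbb Z^d$ and $\operatorname{Re}z\ge0$. The three macroscopic scales are collected in $\epsilon=(\mb k,z,\ell^{-1})$. For functions and vector fields on configuration space, we use the products
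\begin{equation}
\langle\varphi,h\rangle=\frac1V\E[\bar\varphi h],\qquad
\langle u,u'\rangle=\frac1V\E\sum_\alpha\bar u_\alpha\cdot u'_\alpha .
\end{equation}
A vector $\mb v\in\mathbb C^{dn_c}$ defines the field $(\ms E\mb v)_\alpha=e^{\ii\mb k\cdot\mb x_\alpha}(\mb v_{i_\alpha},0)$. To first order in the force, $P$ is multiplied by $1+he^{zt}$, where
\begin{equation}
\langle\varphi,(z+\ms w\cdot\partial)h\rangle+\langle\partial\varphi,\ms a\,\partial h\rangle=\langle\partial\varphi,\ms m\ms E\mb f\rangle
\label{eq:weak}
\end{equation}
for all test functions $\varphi$. At fixed particle numbers, this is a uniformly elliptic problem on a torus, with a unique solution of zero mean. By uniqueness, $h$ has wave vector $\mb k$: a translation by $\mb y$ multiplies it by $e^{\ii\mb k\cdot\mb y}$. Taking $\varphi=h$ and using the Cauchy-Schwarz inequality gives
\begin{equation}
c\|\partial h\|^2\le\langle\ms E\mb f,\ms m\ms E\mb f\rangle\le C|\mb f|^2 ,
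\label{eq:energy}
\end{equation}
where $C$ denotes a constant independent of $\epsilon$. The Poincar\'e constant of the torus does not depend on the particle number, so $h$ is also square integrable.

Let $n_i=\sum_{\alpha\in i}e^{\ii\mb k\cdot\mb x_\alpha}$. The amplitudes of the density and flux responses are
\begin{equation}
\delta\rho_i=\langle n_i,h\rangle,\qquad
\mb J_i=\mb w_i\delta\rho_i+\big[\ms E^\dagger(\ms m\ms E\mb f-\ms a\,\partial h)\big]_i .
\label{eq:flux}
\end{equation}
We separate the density modes by writing $h=\sum_i(\delta\rho_i/\rho_i)n_i+h'$, with $h'$ orthogonal to every $n_i$. (At $\mb k=0$, $\delta\rho_i=0$.) Then $\partial h=\ms E\mb g+u$, where $\mb g_i=\ii\mb k\,\delta\rho_i/\rho_i$ and $u=\partial h'$. Restricting Eq.~\eqref{eq:weak} to test functions orthogonal to the $n_i$ yields
\begin{equation}
\ms Zu+\Pi\,\ms a u=\Pi\sigma,\qquad \sigma=\ms m\ms E\mb f-\ms a\ms E\mb g .
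\label{eq:cell}
\end{equation}
Here $\Pi$ projects onto the gradients of those functions, and $\ms Z=(z+\ms w\cdot\partial)(-\partial^2)^{-1}$. Both operators are made explicit in Appendix~\ref{app:fock}. Appendix~\ref{app:local} shows that Eq.~\eqref{eq:cell} has a unique solution $u=\ms G_\epsilon\sigma$ in the range of $\Pi$ for every $\sigma$. Substitution into Eq.~\eqref{eq:flux} gives a constitutive law that is exact at every $\epsilon$:
\begin{subequations}
\label{eq:exact}
\begin{gather}
\mb J_i=\mb w_i\delta\rho_i+\sum_j\big(\mb L_{\epsilon,ij}\mb f_j-\mb D_{\epsilon,ij}\,\ii\mb k\,\delta\rho_j\big),\label{eq:exacta}\\
\mb L_\epsilon=\ms E^\dagger(1-\ms a\ms G_\epsilon)\ms m\ms E,\qquad
\Lam_\epsilon=\mb D_\epsilon\vr=\ms E^\dagger(1-\ms a\ms G_\epsilon)\ms a\ms E .\label{eq:exactb}
\end{gather}
\end{subequations}
An applied force enters through $\ms m$, whereas a density gradient enters through $\ms m+\ms s$. This difference is what breaks the Einstein relation $\Lam=\mb L$.

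\subsection{Locality and Green-Kubo Relations}

Equation~\eqref{eq:exact} reduces to a local law if its coefficients have a limit that is independent of the direction of $\mb k$, the ratio $z/k^2$, and the box size. To state the result, we define the instantaneous mobility $\mb M=\ms E^\dagger\ms m\ms E$ and the antisymmetric tensor $\mb W=\ms E^\dagger\ms s\ms E$, both at $\mb k=0$. They are independent of $\ell$ for large boxes. We also let $\mb b^m_i$ and $\mb b^s_i$ be the positional parts of $\partial\cdot\ms m$ and $\partial\cdot\ms s$ summed over the particles of species $i$, and set $\mb b=\mb b^m+\mb b^s$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Under (C1) and (C2), the following hold at all densities and in every dimension.}

\emph{(a) $\mb L_\epsilon$ and $\mb D_\epsilon$ converge to real tensors $\mb L$ and $\mb D$ as $\epsilon\to0$ in any manner. Replacing them by these limits in Eq.~\eqref{eq:exacta} produces an error $o(1)|\mb f|$.}

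\emph{(b) With $\Lam=\mb D\vr$, the limits are}
\begin{subequations}
\label{eq:GK}
\begin{align}
\mb L&=\mb M-\lim_{\ell\to\infty}\frac1V\int_0^\infty\E\big[\mb b(t)\,\mb b^m(0)^\intercal\big]dt,\\
\Lam&=\mb L+\mb W+\lim_{\ell\to\infty}\frac1V\int_0^\infty\E\big[\mb b(t)\,\mb b^s(0)^\intercal\big]dt .
\end{align}
\end{subequations}
\emph{The symmetric part of $\Lam$ satisfies $\Lam^{\rm S}\ge c\vr$, so the uniform state is linearly stable.}

\emph{(c) The Laplace transforms of the flux-density and density-density correlation functions obey Eq.~\eqref{eq:exacta} with $\mb f=0$. If all $\mb w_i$ vanish, then $S_{ij}(\mb k,t)=V^{-1}\E[\bar n_i(t)n_j(0)]$ satisfies, for every $T>0$,}
\begin{equation}
\sup_{0\le t\le T/k^2}\big|\mb S(\mb k,t)-e^{-t\,\mb k\cdot\mb D\cdot\mb k}\vr\big|\to0\qquad(0\ne\mb k\to0).
\label{eq:regression}
\end{equation}

Part (a) is proved in Appendix~\ref{app:local}, and parts (b) and (c) in Appendix~\ref{app:GK}. Part (a) replaces the locality assumption of Ref.~\cite{Chiu}. It shows that the mobility measured with a constant color field also governs slowly varying forces. Since $\mb w_i$ may be nonzero, it covers reference states of finite flux. Part (c) establishes the flux hypothesis of Ref.~\cite{Hargus25} for these mixtures.

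\subsection{Attainable Transport Coefficients}

We next consider \emph{any} overdamped isothermal mixture in a periodic box. The mobility $\ms m$ is smooth and positive definite, and $\ms w+\partial\cdot\ms s$ in Eq.~\eqref{eq:current} is replaced by an arbitrary smooth velocity field. Averages refer to the resulting steady state at fixed particle numbers, and $\mb k=0$. The tensor $\mb M$ is defined as before, and $\mb L$ is the response to constant forces. For real $\mb v$, let $X=\sum_\alpha\mb v_{i_\alpha}\cdot\mb x_\alpha$, with unwrapped positions. The displacement form of the Green-Kubo relation defines $\mb v\cdot\Lam^{\rm S}\mb v=\lim_{t\to\infty}\operatorname{Var}X(t)/2Vt$.

Let $\mathcal L$ be the backward generator. By the Fredholm alternative, there is a periodic function $\chi$ for which $\mathcal L(X+\chi)$ is constant. Set $Y=\ms E\mb v+\partial\chi$. Apart from its constant drift, $X+\chi$ is a martingale whose quadratic variation grows at the rate $2Y\cdot\ms mY$. A constant force adds $Y\cdot\ms m\ms E\mb f$ to the drift. Since $\chi$ is bounded,
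\begin{equation}
\mb v\cdot\Lam^{\rm S}\mb v=\langle Y,\ms mY\rangle,\qquad
\mb v\cdot\mb L\mb f=\langle Y,\ms m\ms E\mb f\rangle,\qquad
\mb f\cdot\mb M\mb f=\langle\ms E\mb f,\ms m\ms E\mb f\rangle .
\label{eq:gram}
\end{equation}
These are the entries of a Gram matrix, so
\begin{equation}
\boldsymbol\Gamma\equiv\begin{pmatrix}\Lam^{\rm S}&\mb L\\ \mb L^\intercal&\mb M\end{pmatrix}\ge0,
\qquad\text{or equivalently}\qquad \Lam^{\rm S}\ge\mb L\mb M^{-1}\mb L^\intercal .
\label{eq:FRI}
\end{equation}
This is the inequality of Refs.~\cite{DechantSasa,Dechant19}, written for species fluxes. The condition $\boldsymbol\Gamma\ge0$ survives averaging over particle numbers and passage to any thermodynamic limit. Our second result is its converse.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix $d$, $n_c$, and the densities. Let $\mb M=\mb M^\intercal$, $\mb L$, and $\Lam$ be real $dn_c\times dn_c$ matrices for which $\boldsymbol\Gamma$ is positive definite. Then there is a mixture obeying (C1) and (C2), with $\ms w=0$, whose tensors in Theorem~1 are exactly $\mb M$, $\mb L$, and $\mb D=\Lam\vr^{-1}$. Hence the closure of the set of triples $(\mb M,\mb L,\Lam)$ attained by overdamped isothermal mixtures is the cone $\boldsymbol\Gamma\ge0$.}
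\medskip

The construction is given in Appendix~\ref{app:attain}. Taking $\mb M$ large shows that \emph{any} real $\mb L$ can be combined with \emph{any} $\mb D$ for which $(\mb D\vr)^{\rm S}>0$. No universal relation connects mechanical and gradient transport alone, even when the static structure is that of an ideal gas. For example, the Einstein relation can hold with a nonsymmetric $\mb L$.

The local law also holds more widely than the resistance formulation suggests. Reference~\cite{Chiu} sets aside negative resistances because they make its inertial flux equation unstable. In the overdamped setting, Theorem~2 gives stable mixtures that obey the local law with $\mb L$ negative definite, a collective form of absolute negative mobility~\cite{Eichhorn}. It also gives diffusing mixtures with $\mb L=0$, for which neither $\boldsymbol{\mathcal R}$ nor $\boldsymbol{\mathcal F}$ exists.

\section{Applications}

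We now evaluate Eq.~\eqref{eq:GK} for two systems with constant friction. Section~\ref{sec:pp} treats nonreciprocal pair forces and compares the outcome with the dilute theory of Ref.~\cite{Chiu}. Section~\ref{sec:chiral} gives the diffusion tensor of an interacting chiral active fluid in closed form.

\subsection{Nonreciprocal Predator-Prey Mixtures}
\label{sec:pp}

Consider species $A$ and $B$ with bare diffusivities $D_A$ and $D_B$, and let $D_+=D_A+D_B$. The angles diffuse freely and play no role. Take the position blocks $\ms K_{AB}=-\ms K_{BA}=\lambda\psi\,\mb I_d$, with no other interactions. Here $\lambda>0$, and $\psi\ge0$ is smooth, radial, of finite range, and not identically zero. The pair forces are
\begin{equation}
\mb F_{AB}(\mb r)=-\frac{\lambda}{D_A}\nabla\psi(\mb r),\qquad \mb F_{BA}(\mb r)=\frac{\lambda}{D_B}\nabla\psi(\mb r).
\end{equation}
For decreasing $\psi$, species $B$ chases species $A$, and the two members of a pair acquire the same velocity. Volume preservation by antisymmetric couplings has been used before~\cite{Hanai}, and the flat pair distribution agrees with known two-body results~\cite{Zhang,Benois}.

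Write $I_1=\int\psi$ and $I_2=\int\psi^2$. By symmetry, every spatial block of the transport tensors is a multiple of $\mb I_d$, which we omit. We have $\mb b^m=0$ and $\mb b_A=\mb b_B=-\lambda\sum_{\alpha\in A,\beta\in B}\nabla\psi(\mb x_\alpha-\mb x_\beta)$. If $b$ is the first Cartesian component of this vector, Eq.~\eqref{eq:GK} gives
\begin{equation}
\mb L=\begin{pmatrix}\rho_AD_A&0\\0&\rho_BD_B\end{pmatrix},\qquad
\Lam=\mb L+\lambda\rho_A\rho_BI_1\begin{pmatrix}0&1\\-1&0\end{pmatrix}+\kappa\begin{pmatrix}1&1\\1&1\end{pmatrix},
\end{equation}
where $\kappa=\lim_{\ell\to\infty}V^{-1}\int_0^\infty\E[b(t)b(0)]dt$. Onsager reciprocity of $\mb L$ thus holds exactly despite the nonreciprocal forces, while the Einstein relation fails. Appendix~\ref{app:bounds} proves that, for all densities and all $\lambda$,
\begin{subequations}
\label{eq:bounds}
\begin{gather}
\frac{\kappa_0}{1+\delta}\le\kappa\le\kappa_0,\qquad \kappa_0=\frac{\lambda^2\rho_A\rho_BI_2}{dD_+},\\
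\delta=\frac{\lambda^2}{D_+}\left[\frac{\rho_A}{D_A}(I_2+\rho_BI_1^2)+\frac{\rho_B}{D_B}(I_2+\rho_AI_1^2)\right].
\end{gather}
\end{subequations}
The bounds coincide at leading order in density. The force Jacobian $\boldsymbol{\mathcal F}=\mb L^{-1}\mb D$ therefore has the dilute limits
\begin{equation}
\mathcal F_{AB}\to\frac1{D_A}\left(\lambda I_1+\frac{\lambda^2I_2}{dD_+}\right),\qquad
\mathcal F_{BA}\to\frac1{D_B}\left(-\lambda I_1+\frac{\lambda^2I_2}{dD_+}\right).
\end{equation}
The dilute expression of Ref.~\cite{Chiu} for these entries is $\int\mb F_{ij}(\mb r)\,\mb r\,g^0_{ij}(r)\,d\mb r$. Since $g^0_{ij}=1$ here, it gives only the terms linear in $\lambda$. The quadratic terms are of the same order in density, and they dominate at strong coupling. They arise because a nearby pair propels itself, so a density gradient polarizes the pair distribution even at zero flux. Such dimers are known to form and to enhance tracer diffusion~\cite{Soto,Benois}.

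The correction changes the density modes qualitatively. For $D_A=D_B=D_0$ and $\rho_A=\rho_B=\rho$, the eigenvalues of $\mb D$ are
\begin{equation}
D_0+\frac\kappa\rho\pm\sqrt{\frac{\kappa^2}{\rho^2}-\lambda^2\rho^2I_1^2}\,.
\end{equation}
Without $\kappa$, they are complex for every $\lambda$. Define $\lambda_c=2dD_0I_1/I_2$. Equation~\eqref{eq:bounds} shows that the eigenvalues are complex at every density if $\lambda<\lambda_c$, and real if $\lambda\ge(1+\delta)\lambda_c$. For any fixed $\lambda>\lambda_c$, the long-wavelength modes of a sufficiently dilute mixture therefore decay without oscillating.

\subsection{Interacting Chiral Active Particles}
\label{sec:chiral}

Consider one species in $d=2$, and let $\mb R_\perp$ be the rotation by $\pi/2$. We give $\ms w$ the angular component $\omega_0$ and no positional component, give $\ms K$ the position block $\psi\mb R_\perp$ and no other entries, and set
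\begin{equation}
\ms A=\begin{pmatrix}D_t\mb I_2&\mb t\\-\mb t^\intercal&D_r\end{pmatrix},\qquad \mb t=U_0(\sin\vartheta,-\cos\vartheta)^\intercal ,
\end{equation}
with $D_t,D_r>0$. These are chiral active Brownian particles that swim at speed $U_0$ along $\mb q=(\cos\vartheta,\sin\vartheta)$. They interact through the transverse pair velocity $-\mb R_\perp\nabla\psi$.

The pair velocities cancel in the total drift, so $\mb b=\mb b^s=U_0\sum_\alpha\mb q_\alpha$. The angles evolve independently, with $\E[\mb q(t)\mb q(0)^\intercal]=\frac12e^{-D_rt+\omega_0t\mb R_\perp}$. Using $\mb W=\rho^2I_1\mb R_\perp$ in Eq.~\eqref{eq:GK}, we find $\mb L=\rho D_t\mb I_2$ and
\begin{equation}
\mb D=\left[D_t+\frac{U_0^2D_r}{2(D_r^2+\omega_0^2)}\right]\mb I_2+\left[\frac{U_0^2\omega_0}{2(D_r^2+\omega_0^2)}+\rho I_1\right]\mb R_\perp .
\end{equation}
At $\psi=0$, the coefficient of $\mb R_\perp$ is the odd diffusivity of Ref.~\cite{Hargus21}. The interaction adds the mean-field term $\rho I_1$, which is exact at every density.

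\section{Discussion and Conclusion}

For volume-preserving mixtures, the local transport law, the Green-Kubo formulas, and the regression of fluctuations all follow from the microscopic dynamics. The same mixtures fill the interior of the cone allowed by the fluctuation-response inequality. This turns the breakdown of the Onsager and Einstein relations found in Ref.~\cite{Chiu} into a classification of the possible coefficients.

Theorem~1 relies on the Poisson steady state. It takes the linear response before the limit $\epsilon\to0$ and gives no rate of convergence. It does not cover excluded volume or the Lennard-Jones mixtures simulated in Ref.~\cite{Chiu}. An extension to generic nonreciprocal forces would have to handle the long-range three-point correlations reported by Metzger et al.~\cite{Metzger}.

The construction behind Theorem~2 uses configuration-dependent mobilities that couple translation to rotation, and we do not claim that they describe a particular solvent. Narrower families can obey further constraints. With constant friction and translation-invariant forces, for example, forces proportional to the friction coefficients simply translate the whole system. Theorem~2 shows that any such additional relation must come from special features of the model.

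\appendix

\section{Expansion in Many-Body Correlations}
\label{app:fock}

Let $\xi=(\mb x,\vartheta,i)$ and $d\nu=\rho_i\,d\mb x\,d\vartheta/2\pi$, where integration includes a sum over species. The steady-state configuration $\gamma$ is a Poisson process of intensity $\nu$. We use two standard facts~\cite{Last}. The first is the Mecke formula,
\begin{equation}
\E\sum_{\xi\in\gamma}H(\xi;\gamma-\xi)=\int d\nu(\xi)\,\E H(\xi;\gamma).
\end{equation}
For the second, let $\Delta_\xi F=F(\gamma+\xi)-F(\gamma)$. The kernels $F_n=(n!)^{-1/2}\E[\Delta_{\xi_1}\cdots\Delta_{\xi_n}F]$ define a unitary map from the square-integrable functions of $\gamma$ onto $\bigoplus_{n\ge0}L^2_{\rm sym}(\nu^n)$.

Write $\Xi=(\xi_1,\dots,\xi_n)$, and let $\Xi_l$ be this list without $\xi_l$. Directly from these formulas, the $n$th kernels of two derived functions are
\begin{subequations}
\label{eq:rules}
\begin{align}
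F(\gamma+\xi)&:\quad F_n(\Xi)+\sqrt{n+1}\,F_{n+1}(\xi,\Xi),\\
\sum_{\xi\in\gamma}H(\xi;\gamma-\xi)&:\quad\int d\nu(\xi)\,H_n(\xi;\Xi)+\frac1{\sqrt n}\sum_{l=1}^nH_{n-1}(\xi_l;\Xi_l).
\end{align}
\end{subequations}

\textit{The interaction matrix.--} A vector field has the form $u_\alpha=u(\xi_\alpha;\gamma-\xi_\alpha)$. It has kernels $u_n(\xi_0;\Xi)$, and $\|u\|^2=V^{-1}\sum_n\int|u_n|^2d\nu^{n+1}$. We call $n$ the degree. The pair part of $\ms au$ at $(\xi_0;\gamma)$ is $\sum_{\xi\in\gamma}\ms K(\xi_0,\xi)\,u(\xi;\gamma-\xi+\xi_0)$. Equation~\eqref{eq:rules} therefore gives
\begin{align}
(\ms au)_n(\xi_0;\Xi)={}&\ms A(\xi_0)u_n(\xi_0;\Xi)
+\int d\nu(\xi)\,\ms K(\xi_0,\xi)\big[u_n(\xi;\Xi)+\sqrt{n+1}\,u_{n+1}(\xi;\xi_0,\Xi)\big]\nonumber\\
&+\sum_{l=1}^n\ms K(\xi_0,\xi_l)\big[u_n(\xi_l;\xi_0,\Xi_l)+n^{-1/2}u_{n-1}(\xi_l;\Xi_l)\big].
\label{eq:hier}
\end{align}
Let $K(\mb r)$ be the largest norm of $\ms K$ over angles and species, and let $\bar\rho=\sum_i\rho_i$. By the Young and Cauchy-Schwarz inequalities, the four pair terms have operator norms at most
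\begin{equation}
\bar\rho\|K\|_1,\qquad\sqrt{(n+1)\bar\rho}\,\|K\|_2,\qquad n\|K\|_\infty,\qquad\sqrt{n\bar\rho}\,\|K\|_2 .
\label{eq:norms}
\end{equation}
Equation~\eqref{eq:hier}, first obtained for bounded kernels, thus extends to all fields of finite degree. The adjoint $\ms a^\dagger=\ms a^\intercal$ has the same form. Both change the degree by at most one, and (C2) gives
\begin{equation}
\operatorname{Re}\langle u,\ms au\rangle\ge c\|u\|^2\quad\text{for $u$ of finite degree.}
\label{eq:coercive}
\end{equation}

\textit{A common space.--} The kernels of a field with wave vector $\mb k$ equal $e^{\ii\mb k\cdot\mb x_0}$ times functions of the angles, the species, and the separations $\mb x_l-\mb x_0\in[-\ell/2,\ell/2)^d$. Extend these functions by zero to all separations in $\mathbb R^d$. This embeds the space $\mathcal V_\epsilon$ of such fields isometrically in a fixed Hilbert space $\mathcal V_0$, which consists of translation-invariant kernels in infinite volume. Under this embedding, $\ms E\mb v$ is independent of $\epsilon$.

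Define $\ms a$ on finite-degree elements of $\mathcal V_0$ by Eq.~\eqref{eq:hier}. For compactly supported kernels and large $\ell$, that equation depends on $\epsilon$ only through factors $e^{\ii\mb k\cdot\mb r}$ with $\mb r$ in the support of $K$. Such kernels are dense, and the bounds~\eqref{eq:norms} are uniform. For fields $u_\epsilon\in\mathcal V_\epsilon$ of bounded degree, it follows that
\begin{equation}
u_\epsilon\to u\quad\Longrightarrow\quad\ms au_\epsilon\to\ms au,\quad\ms a^\dagger u_\epsilon\to\ms a^\dagger u
\label{eq:strong}
\end{equation}
in norm as $\epsilon\to0$. Equations~\eqref{eq:norms} and~\eqref{eq:coercive} therefore hold in $\mathcal V_0$ as well.

\textit{Gradients.--} By Eq.~\eqref{eq:rules}, $(\partial F)_n=\sqrt{n+1}\,\partial_{\xi_0}F_{n+1}$, and $\ms w\cdot\partial$ acts on each kernel as the sum of its one-particle terms. Let $p_l\in\mathbb R^d\times\mathbb Z$ be the Fourier variable of $(\mb x_l,\vartheta_l)$. The spatial parts of $p_0,\dots,p_n$ sum to $\mb k$. With $|p|^2=\sum_{l=0}^n|p_l|^2$, the operators of Eq.~\eqref{eq:cell} are
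\begin{equation}
\widehat{(\Pi u)}_n=\frac{p_0}{|p|^2}\sum_{l=0}^np_l\cdot\hat u_n(p_l;\text{others}),\qquad
\widehat{(\ms Zu)}_n=\frac{z+\ii\sum_{l=0}^n\ms w_{i_l}\cdot p_l}{|p|^2}\,\hat u_n ,
\label{eq:mult}
\end{equation}
where species labels are permuted together with the $p_l$. We set both operators to zero at $p=0$ and on the degree-zero modes of angular index zero. The latter modes form the range of $\ms E$, so $\Pi\ms E=0$.

The operator $\Pi$ is the orthogonal projection onto kernels equal to $p_0$ times a fully symmetric function, with the density modes removed. We call its range $\mathcal G_\epsilon$. The multiplier $\ms Z$ commutes with $\Pi$ and has nonnegative real part. The same formulas with $\mb k=0$ and $z=0$ define $\Pi$, $\ms Z$, and $\mathcal G_0$ in $\mathcal V_0$.

\textit{Test fields.--} Choose finitely many smooth, compactly supported functions $\hat\omega_n$ on $(\mathbb R^d\times\mathbb Z)^{n+1}$ that are symmetric in their last $n$ arguments. For $n\ge1$, require them to vanish near $p=0$. Restriction to the allowed wave vectors defines a test field $\omega_\epsilon\in\mathcal V_\epsilon$ for each $\epsilon$, including $\epsilon=0$. The fields $\omega_0$ are dense in $\mathcal V_0$, and the fields $\Pi\omega_\epsilon$ are dense in $\mathcal G_\epsilon$.

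The multipliers in Eq.~\eqref{eq:mult} are smooth on these supports. By Poisson summation, the kernels of $\omega_\epsilon$, $\Pi\omega_\epsilon$, and $\ms Z^\dagger\Pi\omega_\epsilon$ are periodizations of Schwartz functions of the separations. These functions depend continuously on $(\mb k,z)$ in the Schwartz topology. Hence, in norm,
\begin{equation}
\omega_\epsilon\to\omega_0,\qquad\Pi\omega_\epsilon\to\Pi\omega_0,\qquad\ms Z^\dagger\Pi\omega_\epsilon\to\ms Z^\dagger\Pi\omega_0 .
\label{eq:test}
\end{equation}

\section{Proof of Locality}
\label{app:local}

For $\sigma\in\mathcal V_\epsilon$, with $\epsilon=0$ allowed, we call $u\in\mathcal G_\epsilon$ a solution of Eq.~\eqref{eq:cell} if
\begin{equation}
\langle(\ms Z^\dagger+\ms a^\dagger)\Pi\omega_\epsilon,u\rangle=\langle\Pi\omega_\epsilon,\sigma\rangle
\label{eq:sol}
\end{equation}
for all test fields. Equivalently, $\ms Zu_n=\Pi(\sigma-\ms au)_n$ in Fourier space for every $n$. In a finite box, each $\Pi\omega_\epsilon$ is the gradient of a smooth function $\varphi$ with finitely many kernels that is orthogonal to the $n_i$. Symmetry of the kernels gives $\langle\varphi,(z+\ms w\cdot\partial)h\rangle=\langle\ms Z^\dagger\partial\varphi,\partial h'\rangle$. The field $u=\partial h'$ of Sec.~\ref{sec:mech} is therefore a solution in this sense.

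\textit{Existence.--} Compress $\ms Z+\Pi\ms a\Pi$ to the part of $\mathcal G_\epsilon$ of degree at most $N$. The result is a multiplication operator plus a bounded operator. By Eq.~\eqref{eq:coercive}, it and its adjoint have real part at least $c$, so it has an inverse of norm at most $1/c$. The truncated solutions thus have a weakly convergent subsequence as $N\to\infty$. Each test field has finite degree, so the limit satisfies Eq.~\eqref{eq:sol}, with $\|u\|\le\|\sigma\|/c$.

\textit{Uniqueness.--} Because $\ms a$ is unbounded, we cannot test the equation with $u$ itself. We truncate in degree, as in the graded sector method~\cite{Graded}. Let $u$ be a solution with $\sigma=0$. Each $\ms Zu_n=-\Pi(\ms au)_n$ is square integrable. Pair this identity with $u_n$, sum over $n\le N$, and take the real part. Equations~\eqref{eq:norms} and~\eqref{eq:coercive} give
\begin{equation}
c\sum_{n\le N}\|u_n\|^2\le|\langle u_N,\ms au_{N+1}\rangle|\le C\sqrt{N+1}\,\|u_N\|\,\|u_{N+1}\| .
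\end{equation}
Since $\sum_N\|u_N\|\|u_{N+1}\|$ is finite and $\sum_N(N+1)^{-1/2}$ is not, the right side tends to zero along a subsequence. Hence $u=0$. This defines the solution operator $\ms G_\epsilon$, with
\begin{equation}
\|\ms G_\epsilon\|\le1/c .
\label{eq:Gbound}
\end{equation}

\textit{Convergence.--} Take any sequence $\epsilon\to0$ and sources $\sigma_\epsilon\to\sigma_0$ in norm. By Eq.~\eqref{eq:Gbound}, $u_\epsilon=\ms G_\epsilon\sigma_\epsilon$ is bounded in $\mathcal V_0$. Let $u$ be a weak limit point. We have $\langle\omega_\epsilon-\Pi\omega_\epsilon,u_\epsilon\rangle=0$ for every test field, so Eq.~\eqref{eq:test} implies $u\in\mathcal G_0$. Equations~\eqref{eq:strong} and~\eqref{eq:test} allow us to pass to the limit in Eq.~\eqref{eq:sol}. By uniqueness, $u=\ms G_0\sigma_0$, and the whole sequence converges weakly.

Now choose $\sigma_\epsilon=\ms m\ms E\mb v'$ or $\ms a\ms E\mb v'$. These fields, and $\ms a^\dagger\ms E\mb v$, converge in norm by Eq.~\eqref{eq:strong}. The matrix elements in Eq.~\eqref{eq:exactb} are
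\begin{equation}
\langle\ms E\mb v,\sigma_\epsilon\rangle-\langle\ms a^\dagger\ms E\mb v,\ms G_\epsilon\sigma_\epsilon\rangle,
\end{equation}
so they converge to their values at $\epsilon=0$. The limits are real because the tensors are real at $\mb k=0$, $z=0$. Finally, $\ms E\mb g$ is orthogonal to $\partial h'$, so Eq.~\eqref{eq:energy} gives $|\mb g|\le C|\mb f|$. The error in the local law is at most $(|\mb L_\epsilon-\mb L|+C|\Lam_\epsilon-\Lam|)|\mb f|$. This proves Theorem~1(a).

The convergence argument also applies at $\epsilon=0$ to a sequence of kernels $\ms A$ and $\ms K$ that converge uniformly, with a common range and a common $c$. Thus $\mb L$ and $\Lam$ depend continuously on these kernels.

\section{Green-Kubo Relations and Regression}
\label{app:GK}

Set $\mb k=0$ and $z=0$ in a finite box. The forward generator is $\mathcal L^\dagger=\partial\cdot\ms a\,\partial-\ms w\cdot\partial$. On functions with zero mean at each set of particle numbers, its semigroup decays at a rate of at least $c\min\{1,(2\pi/\ell)^2\}$. For real $\mb v$,
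\begin{equation}
\partial\cdot(\ms a^\intercal\ms E\mb v)=\mb v\cdot\mb b,\qquad
\partial\cdot(\ms m\ms E\mb v)=\mb v\cdot\mb b^m,\qquad
\partial\cdot(\ms a\ms E\mb v)=\mb v\cdot(\mb b^m-\mb b^s).
\end{equation}
For $\sigma=\ms m\ms E\mb v'$ or $\ms a\ms E\mb v'$, uniqueness gives $\ms G_\epsilon\sigma=\partial h$ with $h=-\int_0^\infty e^{t\mathcal L^\dagger}\partial\cdot\sigma\,dt$. Integration by parts yields
\begin{equation}
\langle\ms a^\dagger\ms E\mb v,\ms G_\epsilon\sigma\rangle=\frac1V\int_0^\infty\E\big[\mb v\cdot\mb b(t)\,(\partial\cdot\sigma)(0)\big]dt .
\label{eq:corr}
\end{equation}
Inserting this into Eq.~\eqref{eq:exactb} and letting $\ell\to\infty$ gives Eq.~\eqref{eq:GK}.

Next let $\chi=\int_0^\infty e^{t\mathcal L}\,\mb v\cdot\mb b\,dt$ and $Y=\ms E\mb v+\partial\chi$. Equation~\eqref{eq:corr} implies $\mb v\cdot\Lam_\epsilon\mb v=\langle Y,\ms a\ms E\mb v\rangle$. The function $\chi$ obeys $\partial\cdot(\ms a^\intercal Y)+\ms w\cdot\partial\chi=0$. Multiplying by $\chi$ and averaging gives $\langle Y,\ms a\,\partial\chi\rangle=0$. Therefore
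\begin{equation}
\mb v\cdot\Lam_\epsilon\mb v=\langle Y,\ms mY\rangle\ge c\|Y\|^2\ge c\|\ms E\mb v\|^2=c\,\mb v\cdot\vr\mb v .
\end{equation}
This identifies $\Lam_\epsilon^{\rm S}$ with the displacement covariance in Eq.~\eqref{eq:gram}, averaged over particle numbers. The species matrix $\mb k\cdot\mb D\cdot\mb k$ is similar to $\vr^{-1/2}(\mb k\cdot\Lam\cdot\mb k)\vr^{-1/2}$, so its eigenvalues have real part at least $ck^2$. This proves part (b).

For part (c), take $\mb k\ne0$ and $h_t=e^{t\mathcal L^\dagger}n_j$. The density and flux of this perturbation are the correlations of the density and flux with $n_j(0)$. The energy identity gives
\begin{equation}
\|h_t\|^2+2c\int_0^t\|\partial h_{t'}\|^2dt'\le\rho_j .
\label{eq:decay}
\end{equation}
For $\operatorname{Re}z>0$, the Laplace transform of $h_t$ solves Eq.~\eqref{eq:weak} with right side $\langle\varphi,n_j\rangle$. This vanishes for $\varphi$ orthogonal to the density modes, so Eq.~\eqref{eq:exacta} follows with $\mb f=0$.

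If all $\mb w_i=0$, the continuity equation then gives $(z+\mb k\cdot\mb D_\epsilon\cdot\mb k)\tilde{\mb S}(\mb k,z)=\vr$. We also have $\partial_tS_{ij}=-\langle\ms a^\dagger\partial n_i,\partial h_t\rangle$ and $\|\ms a^\dagger\partial n_i\|\le Ck$. By Eq.~\eqref{eq:decay},
\begin{equation}
|\mb S(\mb k,t)-\mb S(\mb k,t')|\le C|k^2t-k^2t'|^{1/2}.
\end{equation}
The functions $\mb S$ are thus bounded and equicontinuous in $k^2t$. Every sequence $\mb k\to0$ has a subsequence along which they converge locally uniformly and $\mb k/k$ converges. Part (a) with $z\propto k^2$ identifies the Laplace transform of the limit, which proves Eq.~\eqref{eq:regression}.

\section{Mixtures with Prescribed Coefficients}
\label{app:attain}

We first solve a finite-dimensional version of the problem. We then approximate it with weak interactions of long but finite range, and remove the error with a fixed-point argument.

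\textit{Algebraic solution.--} Given the target triple, set $\mb Q=\mb M-\mb L-\mb L^\intercal+\Lam^{\rm S}$ and define a block matrix $\mb H$ by
\begin{equation}
\mb H_{12}=\mb H_{22}=\mb Q,\qquad\mb H_{21}=2(\mb M-\mb L)-\mb Q,\qquad\mb H_{11}=\Lam+\mb H_{21}.
\end{equation}
Its symmetric part is
\begin{equation}
\mb H^{\rm S}=\begin{pmatrix}\mb M&\mb M-\mb L^\intercal\\ \mb M-\mb L&\mb Q\end{pmatrix}.
\end{equation}
The quadratic form of $\mb H^{\rm S}$ at $(\mb v,\mb v')$ equals that of $\boldsymbol\Gamma$ at $(-\mb v',\mb v+\mb v')$. Hence $\mb H^{\rm S}>0$ and $\mb Q$ is invertible. By construction,
\begin{equation}
\mb M=(\mb H^{\rm S})_{11},\quad
\mb L=(\mb H^{\rm S})_{11}-\mb H_{12}\mb H_{22}^{-1}(\mb H^{\rm S})_{21},\quad
\Lam=\mb H_{11}-\mb H_{12}\mb H_{22}^{-1}\mb H_{21}.
\label{eq:schur}
\end{equation}

\textit{Particle model.--} Let $\vr$ act on both copies of $\mathbb R^{dn_c}$. Choose $c>0$ with $\mb H^{\rm S}>c\vr$, and set $\mb N=\vr^{-1}(\mb H-c\vr)\vr^{-1}$. Define the $(d+1)\times2dn_c$ matrix $\ms U(\xi)$ by
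\begin{equation}
\ms U(\xi)(\mb v,\mb v')=\Big(\mb v_i,\ \sqrt2\sum_{\mu=1}^dv'_{i\mu}\cos\mu\vartheta\Big).
\end{equation}
Let $\eta$ be the self-convolution of a real, smooth, even, compactly supported function of unit integral. Put $\eta_R(\mb r)=R^{-d}\eta(\mb r/R)$, and take $\ms w=0$ and
\begin{equation}
\ms K(\xi,\xi')=\eta_R(\mb x-\mb x')\,\ms U(\xi)\mb N\ms U(\xi')^\intercal,\qquad
\ms A(\xi)=c+\eta_R(0)\,\ms U(\xi)\mb N^{\rm S}\ms U(\xi)^\intercal .
\end{equation}
Condition (C1) holds. For all $\alpha$ and $\beta$, including $\alpha=\beta$, the block $(\ms m-c)_{\alpha\beta}$ equals $\eta_R(\mb x_\alpha-\mb x_\beta)\,\ms U(\xi_\alpha)\mb N^{\rm S}\ms U(\xi_\beta)^\intercal$. This matrix is positive semidefinite because $\eta_R$ is a positive-definite function and $\mb N^{\rm S}>0$. Thus (C2) holds.

Regard $\ms U=(\ms E,\ms E')$ as a map into the degree-zero part of $\mathcal V_0$, so that $\ms U^\dagger\ms U=\vr$. When Eq.~\eqref{eq:hier} is applied to $\ms U$, the integral term is $\ms U\mb N\vr$. The one-body term is $c\ms U+O(R^{-d})$, and the degree-one term has norm $O(\|\eta_R\|_2)=O(R^{-d/2})$. Writing $\simeq$ for equality up to $O(R^{-d/2})$ in norm, we obtain
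\begin{equation}
\ms a\ms U\simeq\ms U\vr^{-1}\mb H,\qquad\ms a^\dagger\ms U\simeq\ms U\vr^{-1}\mb H^\intercal,\qquad\ms m\ms U\simeq\ms U\vr^{-1}\mb H^{\rm S}.
\label{eq:kac}
\end{equation}
The fields $\ms E'\mb v'$ are gradients of functions of the angles, so they lie in $\mathcal G_0$. Since $\ms Z=0$ here, uniqueness gives $\ms G_0\ms a\ms E'=\ms E'$. Moreover, $\ms G_0\ms E=0$. The bound~\eqref{eq:Gbound} is independent of $R$, so Eq.~\eqref{eq:kac} implies $\ms G_0\ms E'\vr^{-1}\simeq\ms E'\mb H_{22}^{-1}$. It follows that
\begin{equation}
\ms G_0\ms a\ms E\simeq\ms E'\mb H_{22}^{-1}\mb H_{21},\qquad
\ms G_0\ms m\ms E\simeq\ms E'\mb H_{22}^{-1}(\mb H^{\rm S})_{21}.
\end{equation}
Insert these into Eq.~\eqref{eq:exactb} and compare with Eq.~\eqref{eq:schur}. The three tensors of the mixture equal the target up to $O(R^{-d/2})$.

\textit{Exact attainment.--} Let $\mathcal B$ be a small closed ball of triples centered on the target $\mathcal T_0$, chosen so that one value of $c$ works throughout. For $\mathcal T\in\mathcal B$, let $\Phi_R(\mathcal T)$ be the triple of the mixture constructed from $\mathcal T$. The map $\Phi_R$ is continuous by the last paragraph of Appendix~\ref{app:local}, and $\Phi_R(\mathcal T)-\mathcal T=O(R^{-d/2})$ uniformly on $\mathcal B$. For large finite $R$, the map $\mathcal T\mapsto\mathcal T_0+\mathcal T-\Phi_R(\mathcal T)$ therefore sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, at which $\Phi_R(\mathcal T)=\mathcal T_0$. Positive definite matrices $\boldsymbol\Gamma$ are dense in the cone $\boldsymbol\Gamma\ge0$, which completes the proof of Theorem~2.

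\section{Bounds on the Pair Contribution}
\label{app:bounds}

We work in a finite box, and $\kappa$ and $\kappa_0$ denote finite-box quantities until the last step. Let $-\mathcal L\chi=b$, so that $\kappa=\langle b,\chi\rangle=\langle\partial\chi,\ms m\,\partial\chi\rangle$. The equation $-\partial\cdot(\ms m\,\partial\chi_0)=b$ has the explicit solution
\begin{equation}
\chi_0=\sum_{\alpha\in A,\,\beta\in B}\phi(\mb x_\alpha-\mb x_\beta),\qquad D_+\nabla^2\phi=\lambda\nabla_1\psi ,
\end{equation}
with $\phi$ periodic. Since $\int\nabla\phi=0$, the Mecke formula, Parseval's identity, and cubic symmetry give
\begin{equation}
\kappa_0\equiv\langle\partial\chi_0,\ms m\,\partial\chi_0\rangle=\rho_A\rho_BD_+\|\nabla\phi\|_2^2
=\frac{\lambda^2\rho_A\rho_B}{dD_+}\left(I_2-\frac{I_1^2}V\right).
\end{equation}
The upper bound follows from $\kappa=\langle\partial\chi_0,\ms m\,\partial\chi\rangle\le\sqrt{\kappa_0\kappa}$.

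For the lower bound, abbreviate $\psi_{\alpha\beta}=\psi(\mb x_\alpha-\mb x_\beta)$, and likewise for $\nabla\phi$. With $\alpha,\alpha'\in A$ and $\beta,\beta'\in B$,
\begin{equation}
(\ms s\,\partial\chi_0)_\alpha=-\lambda\sum_{\beta,\alpha'}\psi_{\alpha\beta}\nabla\phi_{\alpha'\beta},\qquad
(\ms s\,\partial\chi_0)_\beta=-\lambda\sum_{\alpha,\beta'}\psi_{\alpha\beta}\nabla\phi_{\alpha\beta'} .
\end{equation}
The terms with $\alpha'=\alpha$ and $\beta'=\beta$ assign to both members of a pair the same function of their separation. Together they form a divergence-free field, which is orthogonal to all gradients. Let $\Omega$ be the remaining field. Antisymmetry of $\ms s$ gives $\langle\Omega,\partial\chi_0\rangle=0$, and
\begin{equation}
\kappa_0=\langle\chi_0,b\rangle=\langle\ms a\,\partial\chi_0,\partial\chi\rangle=\langle\ms m\,\partial\chi_0+\Omega,\partial\chi\rangle .
\end{equation}
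The Cauchy-Schwarz inequality then yields $\kappa_0^2\le(\kappa_0+\langle\Omega,\ms m^{-1}\Omega\rangle)\,\kappa$.

To evaluate the contribution of species $A$ to $\langle\Omega,\ms m^{-1}\Omega\rangle$, fix particle $\alpha$ and all $B$ particles. The sum over $\alpha'\ne\alpha$ is a Poisson sum of zero mean. Taking its variance and then averaging over the $B$ particles gives
\begin{equation}
\frac{\lambda^2\rho_A^2}{D_A}\Big(\rho_BI_2\|\nabla\phi\|_2^2+\rho_B^2\|\psi*\nabla\phi\|_2^2\Big)
\le\frac{\lambda^2\rho_A}{D_+D_A}(I_2+\rho_BI_1^2)\,\kappa_0 ,
\end{equation}
by Young's inequality. Species $B$ contributes the same expression with $A$ and $B$ exchanged. Thus $\langle\Omega,\ms m^{-1}\Omega\rangle\le\delta\kappa_0$ and $\kappa\ge\kappa_0/(1+\delta)$. Letting $\ell\to\infty$ proves Eq.~\eqref{eq:bounds}.

\end{document}
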